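\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\HH{\mathscr{H}}
\def\DD{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hausdorff measure without local nondeterminism]
{The Hausdorff measure of the range and level sets of Gaussian random fields without local nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact Hausdorff measure of the range and level sets, outside the critical dimension, for Gaussian random fields with an asymptotically homogeneous variogram. No local nondeterminism is assumed, and all nondegenerate self-similar fields with stationary increments and i.i.d.\ components are included. The measure functions are given by integrals of covariance determinants, and the Hausdorff measures are identified with weighted Lebesgue measure and weighted local time. With the help of the multilinear Kakeya inequality, we evaluate the measure functions for systems of linear stochastic wave equations in every spatial dimension $k$. For the range, the iterated logarithm carries the power $(k+1)/k$. Among two-parameter fields, every power between $1$ and $2$ occurs.
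\end{abstract}

\maketitle

\section{Introduction}

Let $v=\{v(x):x\in\DD\}$ be a continuous centered Gaussian random field, indexed by a bounded open set $\DD\subset\R^N$, with values in $\R^d$ and i.i.d.\ components $v_1,\dots,v_d$. Suppose that its increments are of order $|x-y|^\alpha$, where $0<\alpha<1$, and put $Q=N/\alpha$. This paper determines the exact Hausdorff measure of the range of $v$ when $d>Q$, and of its level sets when $d<Q$.

Two answers to this problem are known, corresponding to two forms of local nondeterminism (LND). Fractional Brownian motion satisfies strong LND \cite{P78}. Its range has the measure function $r^{Q}\log\log(1/r)$, by Goldman \cite{G88} and Talagrand \cite{T95}. Its zero set has the measure function $r^{N-\alpha d}(\log\log(1/r))^{\alpha d/N}$, by Xiao \cite{X97} and Baraka and Mountford \cite{BM11}. Other fields with strong LND are treated in \cite{X96,X97,LX12,LX23}. The Brownian sheet satisfies only sectorial LND. Extending Ehm's theorem on its range \cite{E81}, Lee \cite{L22a} showed that for a class of such fields the two powers of $\log\log(1/r)$ become $N$ and $\alpha d$. He proved that the measure of a level set is finite and dominates a multiple of the local time, and conjectured that it equals such a multiple.

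Lee's theorems apply to the stochastic wave equation in one spatial dimension. In higher dimensions the solution satisfies an integral form of LND, which yields moduli of continuity for the field and for its local times \cite{LX19,L22b}. To our knowledge, no exact measure function was known in that case. Nor was it known whether a general self-similar Gaussian field with stationary increments has an exact measure function at all. We settle both questions, and we prove Lee's conjecture, in a corrected form, for all the examples in his paper.

Our framework starts from the tangent fields of $v$. Let $\nu$ be a finite symmetric measure on $S^{N-1}$ whose support spans $\R^N$, and set
\[
\Sigma_\nu(x)=\int|x\cdot w|^{2\alpha}\,\nu(dw),\qquad
\Gamma(x,y)=\tfrac12\big(\Sigma_\nu(x)+\Sigma_\nu(y)-\Sigma_\nu(x-y)\big).
\]
Let $Y$ be the continuous centered Gaussian field on $\R^N$ with $d$ independent components of covariance $\Gamma$. By the spectral representation, every continuous, centered, $\alpha$-self-similar Gaussian field with stationary increments and i.i.d.\ components has this form, provided that its variance vanishes only at the origin.

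Our hypotheses concern the covariance of $v$ and involve no conditional variances. In both of them, $\gamma\in(0,1-\alpha]$ is a fixed number. The first is a basic regularity condition, similar to conditions used in \cite{L22a}.

\begin{assumption}\label{a1}
There is a constant $c_0$ such that for all $x,y,x'\in\DD$:
\begin{enumerate}
\item[(a)] $c_0^{-1}|x-y|^\alpha\le\|v_1(x)-v_1(y)\|_{L^2}\le c_0|x-y|^\alpha$ and $\|v_1(x)\|_{L^2}\ge c_0^{-1}$;
\item[(b)] $|\E[(v_1(x)-v_1(y))v_1(x')]|\le c_0|x-y|^{\alpha+\gamma}$.
\end{enumerate}
\end{assumption}

The second says that the variogram has a homogeneous leading term.

\begin{assumption}\label{a2}
There are a measure $\nu$ as above, a constant $c_1$, and symmetric measures $\nu_s$ with $c_1^{-1}\nu\le\nu_s\le c_1\nu$, such that for all $s,x,y\in\DD$,
\[
\Big|\,\|v_1(x)-v_1(y)\|_{L^2}^2-\Sigma_{\nu_s}(x-y)\Big|\le c_1(|x-s|+|y-s|)^{2\alpha+\gamma}.
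\]
\end{assumption}

For $\bar x=(x^1,\dots,x^n)\in(\R^N)^n$, let $\Gamma(\bar x)$ be the matrix $(\Gamma(x^i,x^j))_{i,j\le n}$. For $d>Q$ and for $d<Q$ respectively, define
\begin{equation}\label{ab}
a_n=\bigg(\int_{(\R^N)^n}\frac{d\bar x}{\det(\Id+\Gamma(\bar x))^{d/2}}\bigg)^{1/n},\qquad
b_n=\bigg(\int_{B(0,1)^n}\frac{d\bar x}{\det\Gamma(\bar x)^{d/2}}\bigg)^{1/n}.
\end{equation}
Put $\ell(r)=\lceil\log\log(1/r)\rceil$. Let $\Phi$ be the class of continuous increasing functions that vary regularly at $0$ with positive index. We show in Section 3 that $a_n$ and $b_n$ are finite, and that functions $\phi,\varphi$ as in the next two theorems always exist. We write $\lambda$ for Lebesgue measure. The Hausdorff measure $\HH_\phi$ and the local time $L(z,\cdot)$ are defined in Section 2.

\begin{theorem}\label{thm1}
Let Assumptions \ref{a1} and \ref{a2} hold, let $T\subset\DD$ be a compact interval, and suppose $d>Q$. Let $\phi\in\Phi$ satisfy $\phi(r)\asymp r^{Q}a_{\ell(r)}$ as $r\to0$. There is a nonrandom Borel function $\kappa$ on $T$, bounded away from $0$ and $\infty$, such that
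\[
\P\Big\{\HH_\phi(v(J))=\int_J\kappa(x)\,dx\ \text{ for all Borel sets }J\subset T\Big\}=1.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let Assumptions \ref{a1} and \ref{a2} hold, let $T\subset\DD$ be a compact interval, and suppose $d<Q$. Let $\varphi\in\Phi$ satisfy $\varphi(r)\asymp r^{N-\alpha d}\,b_{\ell(r)}$ as $r\to0$. There is a nonrandom Borel function $\kappa$ on $T$, bounded away from $0$ and $\infty$, such that for each $z\in\R^d$,
\[
\P\Big\{\HH_\varphi(v^{-1}(z)\cap J)=\int_J\kappa(x)\,L(z,dx)\ \text{ for all Borel sets }J\subset T\Big\}=1.
\]
\end{theorem}

The third theorem evaluates the measure functions. Part (a) shows that the two classical answers are the extreme cases. In part (b), the number $m$ is the dimension of the cone that carries the spectrum of $Y$.

\begin{theorem}\label{thm3}
\textup{(a)} For every $\nu$, we have $cn\le a_n\le Cn^N$ and $cn^{\alpha d/N}\le b_n\le Cn^{\alpha d}$.

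\textup{(b)} In each of the following cases, $a_n\asymp n^{N/m}$ and $b_n\asymp n^{\alpha d/m}$:
\begin{enumerate}
\item[(i)] $\nu$ has a nonzero absolutely continuous part, and $m=N$;
\item[(ii)] $\nu$ has finite support, and $m=1$;
\item[(iii)] $N=k+1$, $\nu$ is uniform on $\{(\pm1,\omega)/\sqrt2:\omega\in S^{k-1}\}$, and $m=k$;
\item[(iv)] $N=2$, $\nu(B(w,r))\asymp r^\sigma$ for $w\in\supp\nu$ and $r\le1$, where $0<\sigma<1$, and $m=1+\sigma$.
\end{enumerate}
In these cases Theorems \ref{thm1} and \ref{thm2} therefore hold with
\[
\phi(r)=r^{N/\alpha}(\log\log(1/r))^{N/m},\qquad \varphi(r)=r^{N-\alpha d}(\log\log(1/r))^{\alpha d/m}.
\]
\end{theorem}

Taking Cantor measures in (iv), we see that every power of $\log\log(1/r)$ between $1$ and $2$ occurs for the range of some two-parameter field. Case (iii) arises from the system
\begin{equation}\label{SWE}
\partial_t^2U_j=\Delta U_j+\dot{\mathcal W}_j\ \text{ on }\R_+\times\R^k,\qquad U_j(0,\cdot)=\partial_tU_j(0,\cdot)=0,\qquad j=1,\dots,d.
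\end{equation}
Here the $\dot{\mathcal W}_j$ are independent Gaussian noises, white in time, with spatial covariance $|x-y|^{-\beta}$, where $0<\beta<\min\{k,2\}$. We also allow space-time white noise, with $k=\beta=1$.

\begin{theorem}\label{thm4}
Let $U$ solve \eqref{SWE}, where $k\ge1$ is arbitrary. Put $\alpha=1-\beta/2$ and
\[
\phi(r)=r^{(k+1)/\alpha}(\log\log(1/r))^{(k+1)/k},\qquad
\varphi(r)=r^{k+1-\alpha d}(\log\log(1/r))^{\alpha d/k}.
\]
There is a constant $C=C(k,d,\beta)\in(0,\infty)$ for which the following holds.
\begin{enumerate}
\item[(a)] If $\alpha d>k+1$, then a.s., for all Borel sets $J\subset(0,\infty)\times\R^k$,
\[ \HH_\phi(U(J))=C\int_Jt^{(k+1)/(2\alpha)}\,dt\,dx. \]
\item[(b)] If $\alpha d<k+1$ and $z\in\R^d$, then a.s., for all Borel sets $J\subset(0,\infty)\times\R^k$,
\[ \HH_\varphi(U^{-1}(z)\cap J)=C\int_Jt^{d/2}\,L(z,dt\,dx). \]
\end{enumerate}
\end{theorem}

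Part (b) with $k=1$ shows that the constant in Lee's conjecture has to be replaced by a weight. His abstract hypotheses are not formally contained in ours, but all of his examples are. We do not treat the critical case $d=Q$, and we do not compute the constant $C$.

Two observations replace LND in the proofs. First, moment estimates do not need a pointwise lower bound for conditional variances. It is enough to bound the \emph{volume} of the set on which $n$ linear observations predict $Y$ well. We bound this volume by counting dimensions in the spectral domain, and for the wave equation the count reduces to Guth's endpoint multilinear Kakeya inequality \cite{Gu10}. Second, an upper bound for Hausdorff measure needs good covers only along a sequence of scales. We build the covers from large sojourn times, following Talagrand \cite{T98} (see also \cite{HLX}). Polynomial growth of $a_n$ and $b_n$ already provides enough scales, so no small ball estimate is needed.

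Section 2 collects the tools. Section 3 studies $a_n$ and $b_n$ and proves Theorem \ref{thm3}. Section 4 turns these moment bounds into estimates for the sojourn times of $v$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 5 and 6. Section 7 contains the examples and the proof of Theorem \ref{thm4}.

The letters $c,C,K$ stand for positive finite constants that may change from line to line. We write $f\asymp g$ when $f/g$ lies between two such constants.

\section{Preliminaries}

Fix a compact interval $T'\subset\DD$ that contains $T$ in its interior, and write $\mathsf C(x,y)=\E[v_1(x)v_1(y)]$. By Assumption \ref{a1}(a) and Dudley's bound on the modulus of continuity, a.s.
\begin{equation}\label{mod}
|v(x)-v(y)|\le|x-y|^\alpha\log(1/|x-y|)\quad\text{for all sufficiently close }x,y\in T'.
\end{equation}
Dyadic cubes of order $p$ are half-open and have side $2^{-p}$. For such a cube $I$, we let $I^*$ be the union of $I$ and its $3^N-1$ neighbours.

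As in \cite{L22a}, the Hausdorff measure is defined with covers by balls, which we take to be closed:
\[
\HH_\phi(E)=\lim_{\delta\to0}\inf\Big\{\sum_i\phi(\diam B_i):E\subset\bigcup_iB_i,\ \diam B_i\le\delta\Big\}.
\]
For a finite Borel measure $\mu$, let $\Theta^\phi_\mu(y)$ be the upper limit of $\mu(B)/\phi(\diam B)$ over closed balls $B\ni y$ as $\diam B\to0$. The following density theorem is classical; see \cite[2.10.17--2.10.18]{F69}.

\begin{lemma}\label{lem:dens}
Let $\phi\in\Phi$, let $E$ be a Borel set and let $0<t<\infty$. If $\Theta^\phi_\mu\le t$ on $E$, then $\mu(E)\le t\HH_\phi(E)$. If $\Theta^\phi_\mu\ge t$ on $E$, then $\mu(E)\ge t\HH_\phi(E)$.
\end{lemma}

\begin{proof}
Let $t'>t$. Let $E_\delta$ be the set of $y\in E$ such that $\mu(B)\le t'\phi(\diam B)$ for all balls $B\ni y$ of diameter at most $\delta$. Its outer $\mu$-measure is at most $t'\HH_\phi(E)$. Under the first hypothesis $E_\delta\uparrow E$, which gives the first claim.

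For the second, let $t'<t$ and let $O\supset E$ be open. The balls $B\subset O$ with $\diam B\le\delta$ and $\mu(B)\ge t'\phi(\diam B)$ form a fine cover of $E$. By Vitali's covering lemma, there are disjoint balls $B_i$ among them such that $E\subset\bigcup_{i\le j}B_i\cup\bigcup_{i>j}5B_i$ for every $j$. We have $\sum_i\phi(\diam B_i)\le\mu(O)/t'$, and hence $\sum_{i>j}\phi(\diam5B_i)\to0$ as $j\to\infty$. Thus $\HH_\phi(E)\le\mu(O)/t'$.
\end{proof}

The next lemma will supply approximate independence between scales.

\begin{lemma}\label{lem:comp}
Let $B\subset\R^N$ be a ball. Let $Z$ and $Z'$ be continuous centered $\R^d$-valued Gaussian fields on $\{1,\dots,n\}\times B$ with i.i.d.\ components, whose covariances differ by at most $\eta$. Let $g:\R^d\to\R$ and $\chi:\R\to[0,1]$ be smooth, with first and second derivatives bounded by $K\ge1$. Put $\Psi(Z)=\prod_{i\le n}\chi\big(\int_Bg(Z(i,x))\,dx\big)$. Then
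\[ |\E\Psi(Z)-\E\Psi(Z')|\le C_d\,\eta\,n^2K^4(1+\lambda(B))^2. \]
\end{lemma}

\begin{proof}
By bounded convergence we may replace the integrals by Riemann sums. Then $\Psi$ depends on finitely many variables, and the absolute values of its second partial derivatives sum to at most $C_dn^2K^4(1+\lambda(B))^2$. Take $Z$ and $Z'$ independent, and put $Z_t=\sqrt t\,Z+\sqrt{1-t}\,Z'$. By Gaussian integration by parts, $\frac{d}{dt}\E\Psi(Z_t)$ is half the sum of the quantities $\E\,\partial_a\partial_b\Psi(Z_t)$, each multiplied by the corresponding difference of covariances. Integrate over $0<t<1$.
\end{proof}

Let $\mathcal R$ be the space of functions $T'\to\R^d$ that are H\"older continuous of order $\alpha+\gamma$.

\begin{lemma}\label{lem:01}
Let $G:T\times C(T';\R^d)\to[0,\infty]$ be Borel, with $G(s,f+h)=G(s,f)$ whenever $h\in\mathcal R$. Then there is a Borel function $\vartheta$ such that for each $s\in T$, $G(s,v)=\vartheta(s)$ a.s.
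\end{lemma}

\begin{proof}
The functions $\mathsf C(\cdot,x')e$, with $x'\in T'$ and $e\in\R^d$, belong to $\mathcal R$ by Assumption \ref{a1}(b). They span a dense subspace of the Cameron--Martin space of $v|_{T'}$, which therefore has an orthonormal basis $(h_j)$ contained in $\mathcal R$. We have $v=\sum_j\xi_jh_j$ a.s., uniformly on $T'$, with independent standard normal variables $\xi_j$. Removing finitely many terms does not change $G(s,v)$, so it is a.s.\ constant by Kolmogorov's zero--one law. The constant is Borel in $s$ because $\arctan\vartheta(s)=\E\arctan G(s,v)$.
\end{proof}

We turn to local times. Let $g_\eps$ be the density of $N(0,\eps^2\Id)$ on $\R^d$. For fixed $z$, put $L_\eps(dx)=g_\eps(v(x)-z)\,dx$ on $T'$. Let $q_x$ be the density of $v(x)$, and let
\[ v^{x,z}=v+\frac{\mathsf C(\cdot,x)}{\mathsf C(x,x)}\,(z-v(x)). \]
This field has the law of $v$ given $v(x)=z$, and $v^{x,z}-v\in\mathcal R$.

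\begin{lemma}\label{lem:LT}
Let $d<Q$, $z\in\R^d$ and $0<\delta<\min\{1,Q-d\}$. Almost surely, $L_{2^{-j}}$ converges weakly to a finite measure $L=L(z,\cdot)$ carried by $v^{-1}(z)$. For cubes $I\subset T'$ of sufficiently small side $r$ and for $\eps>0$,
\begin{equation}\label{L2}
\E[L(I)^2]\le Cr^{2N-\alpha d},\qquad \E[(L(I)-L_\eps(I))^2]\le Cr^{2N-\alpha d}(\eps/r^\alpha)^\delta.
\end{equation}
Moreover, for every Borel function $G\ge0$,
\begin{equation}\label{palm}
\E\int G(x,v)\,L(dx)=\int_{T'}q_x(z)\,\E G(x,v^{x,z})\,dx.
\end{equation}
\end{lemma}

If $v$ has a jointly continuous local time, it agrees with $L$ by the occupation density formula.

\begin{proof}
By Assumption \ref{a1}, the correlation of $v_1(x)$ and $v_1(y)-v_1(x)$ is $O(|x-y|^\gamma)$. So for $x,y$ close and $\xi,\eta\in\R^d$,
\[ \mathrm{Var}(\xi\cdot v(x)+\eta\cdot v(y))\ge c\,(|\xi+\eta|^2+|x-y|^{2\alpha}|\eta|^2). \]
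For $\eps'\le\eps$ we have $|\hat g_\eps(\eta)-\hat g_{\eps'}(\eta)|\le\min\{1,(\eps|\eta|)^\delta\}$. If $|\psi|\le1$, Fourier inversion therefore gives
\[
\E\Big[\Big(\int_I\psi\,d(L_\eps-L_{\eps'})\Big)^2\Big]\le C\eps^\delta\iint_{I\times I}\frac{dx\,dy}{|x-y|^{\alpha(d+\delta)}}\le Cr^{2N-\alpha d}(\eps/r^\alpha)^\delta.
\]
In the same way, $\E[L_\eps(I)^2]\le Cr^{2N-\alpha d}$. Hence $\int\psi\,dL_{2^{-j}}$ converges a.s.\ and in $L^2$ for each bounded Borel function $\psi$ on $T'$. A countable dense family of continuous functions yields the weak limit $L$. It is carried by $v^{-1}(z)$ because $g_\eps\to0$ uniformly away from $0$.

For bounded continuous $G$, conditioning on $v(x)$ gives
\[ \E\int G(x,v)\,L_\eps(dx)=\int_{T'}\int_{\R^d}g_\eps(y-z)\,q_x(y)\,\E G(x,v^{x,y})\,dy\,dx. \]
Letting $\eps=2^{-j}\to0$, we get \eqref{palm} for these $G$. Both sides of \eqref{palm} define finite measures, so it holds for all Borel $G\ge0$. In particular, a given Lebesgue null set is a.s.\ $L$-null. Thus $L_{2^{-j}}(I)\to L(I)$ a.s., and \eqref{L2} follows.
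\end{proof}

Finally, we state Guth's theorem \cite{Gu10}, which is the endpoint case of the inequality of Bennett, Carbery and Tao \cite{BCT}. A \emph{tube} is the $1$-neighbourhood of a line. Let $N\ge2$, and let $\mathcal T_1,\dots,\mathcal T_N$ be finite families of tubes in $\R^N$. Suppose that $|\det(w_1,\dots,w_N)|\ge\theta>0$ whenever each $w_j$ is the unit direction of a tube in $\mathcal T_j$. Then
\begin{equation}\label{guth}
\int_{\R^N}\prod_{j=1}^N\Big(\sum_{\tau\in\mathcal T_j}{\bf 1}_\tau\Big)^{1/(N-1)}dx\le C_{N,\theta}\prod_{j=1}^N(\#\mathcal T_j)^{1/(N-1)}.
\end{equation}
Call probability measures $\pi_1,\dots,\pi_N$ on $S^{N-1}$ \emph{transversal} if $|\det(w_1,\dots,w_N)|$ is bounded away from $0$ for $w_j\in\supp\pi_j$. For such measures, put
\begin{equation}\label{kj}
k_j(x)=\int(1+\dist(x,\R w))^{-N}\,\pi_j(dw).
\end{equation}

\begin{lemma}\label{lem:guth}
If $\pi_1,\dots,\pi_N$ are transversal, then for all bounded Borel sets $E\subset\R^N$,
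\[ \int\prod_{j=1}^N(k_j*{\bf 1}_E)^{1/(N-1)}\,dx\le C\lambda(E)^{N/(N-1)}. \]
\end{lemma}

\begin{proof}
We have
\[ (1+\dist(x,\R w))^{-N}\le C\int_{w^\perp}(1+|u|)^{-N}\,{\bf 1}_{\{\dist(x-u,\R w)\le1\}}\,du. \]
So $k_j*{\bf 1}_E(x)\le C\lambda(E)\,\P\{x\in\tau_j\}$ for some random tube $\tau_j$ with direction in $\supp\pi_j$. Apply \eqref{guth} to $n$ independent copies of each $\tau_j$ and divide by $n^{N/(N-1)}$. The claim follows from the law of large numbers and Fatou's lemma.
\end{proof}

\section{Moment estimates}

In this section we prove Theorem \ref{thm3}. In polar coordinates $\xi=\rho w$, let $F(d\xi)=c_\alpha\rho^{-1-2\alpha}\,d\rho\,\nu(dw)$. Put $e_x(\xi)=e^{ix\cdot\xi}$ and $f_x=e_x-1$. With the right choice of $c_\alpha$, we have $\Gamma(x,y)=\langle f_x,f_y\rangle$ in $L^2(F;\C)$. For a subspace $\LL$ of this Hilbert space, define
\[
\Delta_\LL(x)=\dist(f_x,\LL),\qquad V(n)=\sup_{\dim\LL<n}\lambda\{x\in\R^N:\Delta_\LL(x)\le1\}.
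\]
The unitary map $f\mapsto t^{-\alpha}f(t\,\cdot)$ sends $f_x$ to $t^{-\alpha}f_{tx}$. Therefore
\begin{equation}\label{scale}
\sup_{\dim\LL<n}\lambda\{\Delta_\LL\le u\}=u^QV(n)\qquad(u>0).
\end{equation}

\begin{lemma}\label{lem:rec}
With the convention $a_0^0=b_0^0=1$,
\[ a_n^n\le CV(n)\,a_{n-1}^{n-1},\qquad b_n^n\le CV(n)^{d/Q}\,b_{n-1}^{n-1}. \]
In particular, $a_n\le CV(n)$ and $b_n\le CV(n)^{d/Q}$.
\end{lemma}

\begin{proof}
Let $\LL$ be the span of $f_{x^1},\dots,f_{x^{n-1}}$. Adding the point $x^n$ multiplies the Gram determinant $\det\Gamma$ by $\Delta_\LL(x^n)^2$. The matrix $\Id+\Gamma$ is the Gram matrix of the vectors $(f_{x^i},u_i)\in L^2(F)\oplus\C^n$, with $(u_i)$ orthonormal. So its determinant is multiplied by at least $1+\Delta_\LL(x^n)^2$. If $d>Q$, then \eqref{scale} gives $\int(1+\Delta_\LL^2)^{-d/2}dx\le CV(n)$. If $d<Q$, it gives
\[
\int_{B(0,1)}\Delta_\LL^{-d}\,dx\le C\int_0^\infty\min\{1,u^QV(n)\}\,u^{-d-1}\,du\le CV(n)^{d/Q}.\qedhere
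\]
\end{proof}

To bound $V(n)$ we use only parts of the spectrum. A \emph{piece} of $F$ is a probability measure $\mu$ such that $\mu\le KF$ for some $K$. Let $\mu_1,\dots,\mu_q$ be pieces with a common constant $K$, and let $\dim\LL<n$. Let $P_j$ be the orthogonal projection of $L^2(\mu_j)$ onto the span of $\LL$ and the constants. If $\Delta_\LL(x)^2\le1/(2K)$, then $\|e_x-P_je_x\|^2_{L^2(\mu_j)}\le1/2$. By \eqref{scale}, to bound $V(n)$ up to a constant factor, it suffices to bound $\lambda(E)$ for bounded Borel sets $E$ such that
\begin{equation}\label{proj}
\operatorname{rank}P_j\le n\quad\text{and}\quad\|P_je_x\|_{L^2(\mu_j)}^2\ge\tfrac12\qquad\text{for all }x\in E,\ j\le q.
\end{equation}

\begin{lemma}\label{lem:poly}
For every $\nu$, we have $V(n)\le Cn^N$. If $\nu$ has a nonzero absolutely continuous part, then $V(n)\le Cn$.
\end{lemma}

\begin{proof}
We claim that $V(n)\le Cn^q$ if there are pieces such that $\mu_1*\dots*\mu_q$ has a bounded density. Let $\mu=\mu_1\otimes\dots\otimes\mu_q$ and $h\in L^2(\mu)$. The function $x\mapsto\langle h,e_x^{\otimes q}\rangle$ is the Fourier transform of the image of $h\,d\mu$ under $(\xi_1,\dots,\xi_q)\mapsto\xi_1+\dots+\xi_q$. For test functions $\psi$,
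\[
\Big|\int\psi(\xi_1+\dots+\xi_q)\,h\,d\mu\Big|\le C\|\psi\|_{L^2(\R^N)}\|h\|_{L^2(\mu)}.
\]
So the image has a density of $L^2$-norm at most $C\|h\|$, and Plancherel's theorem gives $\int|\langle h,e_x^{\otimes q}\rangle|^2dx\le C\|h\|^2$. Sum this over an orthonormal basis of the range of $P=P_1\otimes\dots\otimes P_q$. By \eqref{proj},
\[ 2^{-q}\lambda(E)\le\int\|Pe_x^{\otimes q}\|^2\,dx\le Cn^q, \]
which proves the claim.

If $\nu$ has a nonzero absolutely continuous part, then $F$ has a piece with bounded density, and we take $q=1$. In general, choose linearly independent points of $\supp\nu$, and caps $O_1,\dots,O_N$ around them so small that $|\det(w_1,\dots,w_N)|\ge c$ for $w_j\in O_j$. Let $\mu_j$ be the law of $\rho_jw_j$, where $\rho_j$ is uniform on $[1,2]$, the law of $w_j$ is proportional to $\nu|_{O_j}$, and all these variables are independent. Given $w_1,\dots,w_N$, the sum $\sum_j\rho_jw_j$ has a density bounded by $1/c$. So we can take $q=N$.
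\end{proof}

For intermediate exponents we compare a trace with a Hilbert--Schmidt norm. This device goes back to Landau \cite{La67}. Related Schatten norm bounds for Fourier extension operators appear in \cite{FS17}. We write $\hat\mu(x)=\int e_x\,d\mu$.

\begin{proposition}\label{prop:kak}
Let $N\ge2$ and $0\le\sigma<1$. Suppose there are pieces $\mu_1,\dots,\mu_N$ and transversal measures $\pi_1,\dots,\pi_N$ such that, with $k_j$ as in \eqref{kj},
\begin{equation}\label{tube}
|\hat\mu_j(x)|^2\le C(1+|x|)^{-\sigma}k_j(x)\qquad(x\in\R^N,\ j\le N).
\end{equation}
Then $V(n)\le Cn^{N/(N-1+\sigma)}$.
\end{proposition}

\begin{proof}
Let $E$ satisfy \eqref{proj}, and write $\lambda(E)=R^N>0$. By Lemma \ref{lem:guth},
\[ \lambda\{x:\min_jk_j*{\bf 1}_E(x)>KR\}\le CK^{-N/(N-1)}R^N. \]
This is at most $R^N/2$ for a large constant $K$. So there are an index $j$ and a set $E'\subset E$ with $\lambda(E')\ge R^N/(2N)$ on which $k_j*{\bf 1}_E\le KR$. Integrating first in the directions orthogonal to $w$, we see that $\int_{|x|\le R}(1+|x|)^{-\sigma}k_j(x)\,dx\le CR^{1-\sigma}$. Splitting at $|x-y|=R$, we get for $x\in E'$,
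\[
\int_{E'}|\hat\mu_j(x-y)|^2\,dy\le CR^{1-\sigma}+CR^{-\sigma}\,k_j*{\bf 1}_E(x)\le CR^{1-\sigma}.
\]
Consider the operator $S=\int_{E'}\langle\cdot,e_x\rangle e_x\,dx$ on $L^2(\mu_j)$. It satisfies
\[ \|S\|_{HS}^2=\iint_{E'\times E'}|\hat\mu_j(x-y)|^2\,dx\,dy\le C\lambda(E')R^{1-\sigma}. \]
On the other hand, \eqref{proj} gives $\lambda(E')/2\le\operatorname{tr}(P_jS)\le\sqrt n\,\|S\|_{HS}$. Hence $\lambda(E')\le CnR^{1-\sigma}$, and so $R^{N-1+\sigma}\le Cn$.
\end{proof}

The matching lower bounds depend only on the size of the support of $\nu$.

\begin{lemma}\label{lem:low}
Suppose that $\supp\nu$ can be covered by $Cr^{1-m}$ balls of radius $r$ for every $r\le1$, where $m\ge1$. Then $a_n\ge cn^{N/m}$ and $b_n\ge cn^{\alpha d/m}$.
\end{lemma}

\begin{proof}
Fix an integer $q\ge1$. For $0\le l<2q$, divide the part of $\supp F$ in $\{2^{q-l-1}<|\xi|\le2^{q-l}\}$ into at most $C2^{m(q-l/2)}$ cells of diameter at most $2^{-l/2}$. Let $\LL$ consist of the functions that are affine on each cell, linear on $\{|\xi|\le2^{-q}\}$, and zero on $\{|\xi|>2^q\}$. Then $\dim\LL\le C2^{mq}$. For $|x|\le1$, Taylor's formula gives
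\[
\Delta_\LL(x)^2\le C2^{-2\alpha q}+C\sum_{l\ge0}2^{-2l}2^{-2\alpha(q-l)}+C2^{-(4-2\alpha)q}\le C2^{-2\alpha q}.
\]
So for each $j\ge1$ there is a subspace of dimension less than $j$ with $\Delta_\LL^2\le Cj^{-2\alpha/m}$ on $B(0,1)$.

Let $\bar x\in B(0,1)^n$, and let $t_1\ge\dots\ge t_n$ be the eigenvalues of $\Gamma(\bar x)$. The operator $\sum_i\langle\cdot,f_{x^i}\rangle f_{x^i}$ has the same nonzero eigenvalues. By Ky Fan's principle, $\sum_{i\ge j}t_i\le\sum_i\Delta_\LL(x^i)^2\le Cnj^{-2\alpha/m}$. Using this with $\lceil j/2\rceil$ in place of $j$, we get $t_j\le Cnj^{-1-2\alpha/m}$. Therefore
\[
\det\big(\Id+n^{2\alpha/m}\Gamma(\bar x)\big)\le\prod_{j=1}^nC(n/j)^{1+2\alpha/m}\le K^n.
\]
Since $n^{2\alpha/m}\Gamma(\bar x)=\Gamma(n^{1/m}\bar x)$, the integrand defining $a_n$ is at least $K^{-nd/2}$ on $B(0,n^{1/m})^n$. This gives the bound for $a_n$. We also have $\det\Gamma(\bar x)\le(Kn^{-2\alpha/m})^n$, which gives the bound for $b_n$.
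\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemma \ref{lem:low} applies to every $\nu$ with $m=N$, and to each case of (b) with the stated $m$. This gives all the lower bounds. By Lemma \ref{lem:rec}, the upper bounds in (a) follow from Lemma \ref{lem:poly}, and those in (b) follow once $V(n)\le Cn^{N/m}$. Lemma \ref{lem:poly} gives this in cases (i) and (ii), and hence in case (iii) with $k=1$. In the remaining cases we verify \eqref{tube}. Let $\psi$ be a smooth probability density supported in $(1,2)$.

\emph{Case} (iii), $k\ge2$. Choose $k+1$ affinely independent points of $S^{k-1}$, and small caps $O_j$ around them. Let $\pi_j$ be the law of $(1,-\omega)/\sqrt2$ with $\omega$ uniform on $O_j$. These measures are transversal if the caps are small enough. Let $\chi_j$ be a smooth probability density on $S^{k-1}$ supported in the interior of $O_j$. The image $\mu_j$ of $\psi(\rho)\chi_j(\omega)\,d\rho\,d\omega$ under $(\rho,\omega)\mapsto\rho(1,\omega)$ is a piece of $F$.

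By stationary phase \cite[Sections 1.1--1.2]{So}, for $u\ge1$ and $\theta\in S^{k-1}$,
\[
\int e^{iu\theta\cdot\omega}\chi_j(\omega)\,d\omega=\sum_\pm e^{\pm iu}S_\pm(u,\theta),\qquad
|\partial_u^lS_\pm|\le C_lu^{-l}\Big(u^{-\frac{k-1}2}{\bf 1}_{O_j}(\pm\theta)+u^{-N}\Big).
\]
Let $(t,x)\in\R\times\R^k$ with $x=|x|\theta$ and $|x|\ge1$. Take $u=\rho|x|$ and integrate by parts $N$ times in $\rho$. Since $|x|(1+|t\pm|x||)\ge c(1+|t|+|x|)$, we obtain
\begin{equation}\label{cone}
|\hat\mu_j(t,x)|^2\le C\sum_\pm\frac{{\bf 1}_{O_j}(\pm\theta)\,|x|^{1-k}}{(1+|t\pm|x||)^{N}}+\frac{C}{(1+|t|+|x|)^{N}}.
\end{equation}
For $|x|\le1$, direct integration by parts in $\rho$ gives this bound with the last term alone.

The last term is at most $Ck_j(t,x)$, because each line $\R w$ contains the origin. Suppose now that $|x|\ge1$ and $\pm\theta\in O_j$. The points $\omega\in O_j$ with $|\omega\mp\theta|\le1/|x|$ form a set of measure at least $c|x|^{1-k}$. For each of them, $(t,x)$ is within distance $1+|t\pm|x||$ of the point $\mp|x|(1,-\omega)$. So the corresponding term of \eqref{cone} is also at most $Ck_j(t,x)$. Thus \eqref{tube} holds with $\sigma=0$, and $V(n)\le Cn^{(k+1)/k}$.

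\emph{Case} (iv). Let $\nu^1,\nu^2$ be the normalized restrictions of $\nu$ to small arcs around two linearly independent points of its support. Let $\pi_j$ be the rotation of $\nu^j$ by a right angle, and let $\mu_j$ be the image of $\psi(\rho)\,d\rho\,\nu^j(dw)$ under $(\rho,w)\mapsto\rho w$. Then
\[ |\hat\mu_j(x)|\le C\int(1+|x\cdot w|)^{-2}\,\nu^j(dw)=Ck_j(x). \]
Since $\nu\{w:|x\cdot w|\le u\}\le C(u/|x|)^\sigma$, we also have $k_j(x)\le C(1+|x|)^{-\sigma}$. So \eqref{tube} holds, and $V(n)\le Cn^{2/(1+\sigma)}$.
\end{proof}

We close with the regularity of the two sequences. Let $Z$ be a continuous centered Gaussian field with i.i.d.\ components, and let $\Gamma_Z(\bar x)$ be the covariance matrix of $Z_1(x^1),\dots,Z_1(x^n)$. Then $\E\prod_ig_\eps(Z(x^i))$ is the density at $0$ of $(Z(x^i)+\eps\xi_i)_{i\le n}$, with independent standard normal vectors $\xi_i$. Hence, for Borel sets $B$,
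\begin{equation}\label{mom}
\E\Big[\Big(\int_Bg_\eps(Z(x))\,dx\Big)^n\Big]=(2\pi)^{-nd/2}\int_{B^n}\det(\eps^2\Id+\Gamma_Z(\bar x))^{-d/2}\,d\bar x.
\end{equation}
So $a_n$ is the $L^n$-norm of a fixed random variable, and $b_n$ is a limit of $L^n$-norms as $\eps\to0$. Both sequences are therefore nondecreasing. Lemmas \ref{lem:rec} and \ref{lem:poly} give $(a_n/a_{n-1})^n\le Cn^N$, and likewise for $b_n$. Consequently
\begin{equation}\label{ratio}
a_n/a_{n-1}\to1,\qquad b_n/b_{n-1}\to1.
\end{equation}
It follows that $r^Qa_{\ell(r)}$ and $r^{N-\alpha d}b_{\ell(r)}$ vary regularly at $0$. They are thus asymptotic to members of $\Phi$ \cite[Theorem 1.8.2]{BGT}.

\section{Sojourn time estimates}

We treat $d>Q$ and $d<Q$ together. Fix $A>0$ such that $A(\alpha d-N)\ge Q+3$ in the first case, and $A\delta\ge3$ in the second, with $\delta$ as in Lemma \ref{lem:LT}. For integers $p\ge2$, put
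\[
(R_p,\eps_p,M_n)=\begin{cases}(p^A,1,a_n)&\text{if }d>Q,\\(1,p^{-A},b_n)&\text{if }d<Q,\end{cases}
\qquad\qquad\Lambda_p(f)=\int_{|x|\le R_p}g_{\eps_p}(f(x))\,dx.
\]
Let $Y^s$ and $\Gamma_s$ be defined like $Y$ and $\Gamma$, with $\nu_s$ in place of $\nu$. The spectral formula for $\Gamma$ shows that, as quadratic forms,
\begin{equation}\label{sand}
c_1^{-1}\Gamma(\bar x)\le\Gamma_s(\bar x)\le c_1\Gamma(\bar x).
\end{equation}
For $s\in T$ and small $x$, consider the two fields
\[ W_s(x)=v(s+x)-v(s),\qquad\widetilde W_s(x)=v(s+x)-\E[v(s+x)\,|\,v(s)]. \]
If $W$ is either of them, and $W_1$ is its first component, then
\begin{equation}\label{cov}
|\E[W_1(x)W_1(y)]-\Gamma_s(x,y)|\le C(|x|+|y|)^{2\alpha+\gamma}.
\end{equation}
For $W_s$, this follows from Assumption \ref{a2} by polarization. By Assumption \ref{a1}, conditioning on $v(s)$ changes the covariance by only $O(|x|^{\alpha+\gamma}|y|^{\alpha+\gamma})$. We write $W^r(x)=r^{-\alpha}W(rx)$.

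\begin{proposition}\label{prop:up}
There is a constant $K$ such that for each $s\in T$,
\[ \limsup_{p\to\infty}\frac{\Lambda_p(W_s^{2^{-p}})}{M_{\ell(2^{-p})}}\le K\quad\text{a.s.} \]
\end{proposition}

\begin{proof}
Let $Z=W_s^{2^{-p}}$ and $n=\ell(2^{-p})$. By \eqref{cov}, if $p$ is large and $\bar x\in B(0,R_p)^n$, then
\[ \|\Gamma_Z(\bar x)-\Gamma_s(\bar x)\|\le CnR_p^{2\alpha+\gamma}2^{-\gamma p}\le\eps_p^2/2. \]
With \eqref{sand}, this gives $\eps_p^2\Id+\Gamma_Z(\bar x)\ge c\,(\eps_p^2\Id+\Gamma(\bar x))$. So \eqref{mom} yields $\|\Lambda_p(Z)\|_{L^n}\le CM_n$. By Markov's inequality, $\P\{\Lambda_p(Z)>e^2CM_n\}\le e^{-2n}\le e^2p^{-2}$. Apply the Borel--Cantelli lemma.
\end{proof}

The lower estimate uses the Paley--Zygmund inequality for high moments, as in \cite{T98}. Since the order of $M_n$ is not known in general, we apply it only where $M_n$ grows slowly.

\begin{lemma}\label{lem:PZ}
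There are a constant $c_2>0$ and an infinite set $\mathcal P$ of integers such that
\[ \P\big\{\Lambda_p(Y^s)\ge2c_2M_{\ell(4^{-p})}\big\}\ge p^{-1/4}\qquad\text{for all }p\in\mathcal P,\ s\in T. \]
\end{lemma}

\begin{proof}
Let $D\ge2$ be an integer, to be chosen below. Since $M_n\le Cn^N$, there are infinitely many $n$ with
\begin{equation}\label{slow}
M_{Dn}\le D^{N+1}M_n.
\end{equation}
For such an $n$, let $p=\lfloor e^{Dn}/\log4\rfloor$. Then $\ell(4^{-p})\le Dn$ and $e^{Dn}\le3p$. Put $X=\int_{\R^N}g_1(Y^s(x))\,dx$ if $d>Q$, and $X=\Lambda_p(Y^s)$ if $d<Q$. We claim that, for large $n$,
\begin{equation}\label{norms}
\|X\|_{L^n}\ge cM_n,\qquad\|X\|_{L^{2n}}\le CM_{2n},
\end{equation}
with constants independent of $D$ and $s$.

By \eqref{mom} and \eqref{sand}, only the first inequality for $d<Q$ needs proof. If the least eigenvalue of $\Gamma(\bar x)$ is at least $\eps_p^2$, then $\det(\eps_p^2\Id+\Gamma_s(\bar x))\le(1+c_1)^n\det\Gamma(\bar x)$. Otherwise $\|\sum_iu_if_{x^i}\|<\eps_p$ for some unit vector $u$, so one of the $f_{x^i}$ is within $\eps_p\sqrt n$ of the span of the others. Integrate in that variable first and use \eqref{scale}. The contribution of these $\bar x$ to $b_n^n$ is then at most
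\[
Cn\,V(n)(\eps_p\sqrt n)^{Q-d}\,b_{n-1}^{n-1}\le Cn^{N+1}(\eps_p\sqrt n)^{Q-d}\,b_n^n.
\]
Since $\eps_p$ is exponentially small in $n$, this is less than $b_n^n/2$ for large $n$. The claim follows.

Apply the Paley--Zygmund inequality to $X^n$. By \eqref{slow} and \eqref{norms},
\[
\P\{X\ge\tfrac12\|X\|_{L^n}\}\ge\frac14\Big(\frac{\|X\|_{L^n}}{\|X\|_{L^{2n}}}\Big)^{2n}\ge\frac14\big(cD^{-N-1}\big)^{2n}.
\]
Fix $D$ so large that the right side is at least $e^{-Dn/8}\ge(3p)^{-1/8}$. If $d>Q$, we also have $0\le X-\Lambda_p(Y^s)$ and $\E[X-\Lambda_p(Y^s)]\le CR_p^{N-\alpha d}\le Cp^{-3}$. So in both cases, for large $n$, we have $\Lambda_p(Y^s)\ge\frac14\|X\|_{L^n}$ with probability at least $p^{-1/4}$. Finally, $\|X\|_{L^n}\ge cD^{-N-1}M_{\ell(4^{-p})}$ by \eqref{slow} and \eqref{norms}.
\end{proof}

For each $p$, define the scales
\[ r_i=2^{-p-i\lceil p^{1/3}\rceil},\qquad1\le i\le\sqrt p. \]
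They are all of the form $2^{-p-o(p)}$, and they lie in $[2^{-3p/2},2^{-p}]$ for large $p$. The next estimate takes the place of the Chung-type estimates in \cite{T95,L22a}.

\begin{proposition}\label{prop:low}
For all large $p\in\mathcal P$, all $s\in T$, and $W\in\{W_s,\widetilde W_s\}$,
\[ \P\Big\{\max_{i\le\sqrt p}\Lambda_p(W^{r_i})<c_2M_{\ell(4^{-p})}\Big\}\le\exp(-p^{1/5}). \]
\end{proposition}

\begin{proof}
On $B(0,R_p)$, we compare the fields $W^{r_i}$ with independent copies of $Y^s$. By \eqref{cov}, the covariance of the first components of $W^{r_i}(x)$ and $W^{r_j}(y)$ is within $2^{-\gamma p+o(p)}$ of $t^{-\alpha}\Gamma_s(x,ty)$, where $t=r_j/r_i$. For $i=j$, the latter is $\Gamma_s(x,y)$. For $i<j$ we have $t\le2^{-p^{1/3}}$. Since $\Sigma_{\nu_s}$ is homogeneous and locally H\"older of order $\min\{2\alpha,1\}$,
\[ t^{-\alpha}|\Gamma_s(x,ty)|\le CR_p^{2\alpha}\,t^{\min\{\alpha,1-\alpha\}}. \]
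So Lemma \ref{lem:comp} applies with $\eta=\exp(-cp^{1/3})$.

Write $M=M_{\ell(4^{-p})}$. Take $g=g_{\eps_p}$, and take $\chi$ equal to $1$ on $(-\infty,c_2M]$ and to $0$ on $[2c_2M,\infty)$, with derivatives bounded uniformly in $p$. All factors other than $\eta$ in Lemma \ref{lem:comp} grow at most polynomially in $p$. By Lemma \ref{lem:PZ}, the probability in question is at most
\[
\E\prod_{i\le\sqrt p}\chi(\Lambda_p(W^{r_i}))\le(1-p^{-1/4})^{\lfloor\sqrt p\rfloor}+p^C\exp(-cp^{1/3})\le\exp(-p^{1/5}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $d>Q$, and let $\mu(B)=\lambda\{x\in T':v(x)\in B\}$ be the occupation measure. Put $\rho_p=R_p2^{-p}$. By \eqref{ratio}, we have $\phi(2^{-p\alpha})\asymp2^{-pN}a_{\ell(2^{-p})}$.

\emph{Step 1: Distant returns.} For $s\in T$, let
\[ \tau_p(s)=\lambda\{x\in T':|x-s|>\rho_p,\ |v(x)-v(s)|\le2^{-p\alpha}\}. \]
By Assumption \ref{a1}(a),
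\[ \E\tau_p(s)\le C2^{-p\alpha d}\rho_p^{N-\alpha d}\le C2^{-pN}p^{-Q-3}. \]
So for each $s$, a.s.,
\begin{equation}\label{far}
\tau_p(s)=o(2^{-pN}p^{-Q-1}).
\end{equation}
On the event \eqref{mod}, this implies that $s$ is the only preimage of $v(s)$ in $T'$. Indeed, a second preimage would have a neighbourhood of radius $c2^{-p}p^{-1/\alpha}$ on which $|v-v(s)|\le2^{-p\alpha}$. That would give $\tau_p(s)\ge c2^{-pN}p^{-Q}$ for all large $p$.

\emph{Step 2: The density of $\mu$.} Let $\mathcal B_p$ be the family of closed balls in $\R^d$ that contain $0$ and have diameter in $[2^{-(p+1)\alpha},2^{-p\alpha}]$. Define
\[
G(s,f)=\limsup_{p\to\infty}\ \sup_{B\in\mathcal B_p}\frac{\lambda\{x\in T':|x-s|\le\rho_p,\ f(x)-f(s)\in B\}}{\phi(\diam B)}.
\]
Each supremum is upper semicontinuous in $(s,f)$, so $G$ is Borel.

Let $h\in\mathcal R$. For $|x-s|\le\rho_p$ we have $|h(x)-h(s)|=o(2^{-p\alpha})$. So the effect of adding $h$ to $f$ is absorbed by enlarging $B$ by a factor $1+o(1)$. The enlarged ball belongs to $\mathcal B_p$ or $\mathcal B_{p-1}$, and $\rho_{p-1}\ge\rho_p$ for large $p$. Since $\phi$ varies regularly, $G(s,f+h)\le G(s,f)$, and equality follows by symmetry.

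By Lemma \ref{lem:01}, $G(s,v)=\vartheta(s)$ a.s.\ for a Borel function $\vartheta$. For $f=v$, the numerator above is at most $C2^{-pN}\Lambda_p(W_s^{2^{-p}})$. So $\vartheta$ is bounded, by Proposition \ref{prop:up}.

Let $T_0$ be the random Borel set of those $s\in T$ that satisfy \eqref{far} and $G(s,v)=\vartheta(s)$. By Fubini's theorem, a.s.\ $\lambda(T\setminus T_0)=0$. For $s\in T_0$, \eqref{far} gives $\Theta_\mu^\phi(v(s))=\vartheta(s)$. By Step 1, $v$ is one-to-one on $T_0$. So for each Borel set $J\subset T_0$, the image $v(J)$ is Borel by the Lusin--Souslin theorem. Step 1 also gives $\mu(v(J))=\lambda(J)$. By Lemma \ref{lem:dens}, a.s., for all Borel sets $J\subset T_0$ and all $t>0$,
\begin{equation}\label{two}
\lambda(J)\le t\HH_\phi(v(J))\ \text{ if }\vartheta\le t\text{ on }J,\qquad
\lambda(J)\ge t\HH_\phi(v(J))\ \text{ if }\vartheta\ge t\text{ on }J.
\end{equation}

\emph{Step 3: The covering.} We show that a.s.
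\begin{equation}\label{ub1}
\HH_\phi(v(J))\le K\lambda(J)\quad\text{for all Borel sets }J\subset T.
\end{equation}
It is enough to treat a fixed compact set $J$. Indeed, we can then apply the result to the intersections of $T$ with closed dyadic cubes, and use subadditivity.

Let $p\in\mathcal P$ be large. For each dyadic cube $I$ of order $2p$ that meets $J$, fix a point $s_I\in I\cap J$. Call $I$ \emph{good} if $\Lambda_p(W_{s_I}^{r_i})\ge c_2a_{\ell(4^{-p})}$ for some $i\le\sqrt p$, and \emph{bad} otherwise. By \eqref{mod},
\begin{equation}\label{osc}
v(I\cap J)\subset B(v(s_I),Cp\,4^{-p\alpha}).
\end{equation}
For bad cubes we use these balls. By Proposition \ref{prop:low}, the sum of $\phi(\diam B)$ over them has expectation at most $Cp^Q(\log p)^N\exp(-p^{1/5})$. This is summable, so the sum tends to $0$ a.s.\ along $\mathcal P$.

Now let $I$ be good, with index $i$. Put $m_j=\lambda\{|x|\le R_p:|W_{s_I}^{r_i}(x)|\le j\}$. Then
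\[ c_2a_{\ell(4^{-p})}\le\sum_{j\ge1}e^{-(j-1)^2/2}m_j. \]
Hence $m_j\ge cj^Qa_{\ell(4^{-p})}$ for some $j\ge1$, and necessarily $j\le CR_p^\alpha$. Let $u_I=jr_i^\alpha$ and $B_I=B(v(s_I),u_I)$. We have $2^{-3p\alpha/2}\le u_I\le C\rho_p^\alpha$. In particular, $B_I$ contains $v(I\cap J)$ by \eqref{osc}, and $\ell(6u_I)\le\ell(4^{-p})$. Therefore
\[
\lambda\{x:|x-s_I|\le\rho_p,\ v(x)\in B_I\}\ge r_i^Nm_j\ge c\,u_I^Q\,a_{\ell(4^{-p})}\ge c\,\phi(6u_I).
\]
Choose disjoint balls among the $B_I$ whose triples cover all of them. The sets on the left that belong to the chosen balls are disjoint, and they lie within distance $\rho_p$ of $J$. So the sum of $\phi(\diam3B_I)$ over the chosen balls is at most $K\lambda\{x:\dist(x,J)\le\rho_p\}$. Letting $p\to\infty$ in $\mathcal P$ proves \eqref{ub1}.

\emph{Step 4: Conclusion.} Comparing \eqref{ub1} with the first part of \eqref{two}, we find that $\vartheta\ge1/K$ a.e. Change $\vartheta$ on a null set so that this holds everywhere, and put $\kappa=1/\vartheta$. Let $J\subset T$ be Borel. By \eqref{ub1}, the images of Lebesgue null sets, and in particular $v(J\setminus T_0)$, have measure zero. Divide $J\cap T_0$ into finitely many Borel sets on which $\vartheta$ is nearly constant. Their images are disjoint Borel sets. Applying \eqref{two} to each of them and refining the partition, we get $\HH_\phi(v(J))=\int_J\kappa\,d\lambda$. \qed

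\section{Proof of Theorem \ref{thm2}}

Let $d<Q$, fix $z$, and use the notation of Lemma \ref{lem:LT}. Since $b_n\to\infty$, we have $r^{N-\alpha d}=o(\varphi(r))$. We will also use the identity
\begin{equation}\label{resc}
\int_{|y|\le r}g_{r^\alpha\eps_p}(W(y))\,dy=r^{N-\alpha d}\Lambda_p(W^r).
\end{equation}

\emph{Step 1: A smoothed density.} Put $\eta_p=2^{-p\alpha}\eps_p$. Let $\mathcal B_p$ now be the family of closed balls in $\R^N$ that contain $0$ and have diameter in $[2^{-p-2},2^{-p}]$. Define the Borel function
\[
G(s,f)=\limsup_{p\to\infty}\ \sup_{B\in\mathcal B_p}\frac1{\varphi(\diam B)}\int_Bg_{\eta_p}(f(s+y)-f(s))\,dy.
\]
Adding $h\in\mathcal R$ to $f$ changes the integral by at most
\[ C2^{-pN}\eta_p^{-d-1}2^{-p(\alpha+\gamma)}=o(2^{-p(N-\alpha d)}), \]
so it does not change $G$. By Lemma \ref{lem:01}, $G(s,v)=\vartheta(s)$ a.s., where $\vartheta$ does not depend on $z$. By \eqref{resc} and Proposition \ref{prop:up}, $\vartheta$ is bounded. Since $v^{s,z}-v\in\mathcal R$, we also have $G(s,v^{s,z})=\vartheta(s)$ a.s. Now \eqref{palm} shows that a.s., $G(s,v)=\vartheta(s)$ for $L$-a.e.\ $s\in T$.

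\emph{Step 2: Removing the smoothing.} Fix a large integer $j$. For a dyadic cube $I$ of order $p$ that meets $T$, let $H_I$ be the event that
\[ |L(I')-L_{\eta_p}(I')|>2^{-p(N-\alpha d)} \]
for some dyadic cube $I'\subset I^*$ of order $p+j$. By \eqref{L2} and the choice of $A$, we have $\P(H_I)\le C_j2^{-p\alpha d}p^{-3}$. By the Cauchy--Schwarz inequality and \eqref{L2},
\[
\E\sum_IL(I){\bf 1}_{H_I}\le C_j2^{pN}\cdot2^{-p(N-\alpha d/2)}\cdot2^{-p\alpha d/2}p^{-3/2}=C_jp^{-3/2}.
\]
This is summable in $p$. So a.s., $L$-a.e.\ point $s\in T$ lies in only finitely many cubes $I$ for which $H_I$ occurs.

Take such a point $s$, with $v(s)=z$, and let $p$ be large. Let $B\ni s$ be a ball with diameter in $[2^{-p-2},2^{-p}]$, and let $B^+$ be obtained by increasing its radius by $\sqrt N2^{-p-j}$. The dyadic cubes of order $p+j$ that meet $B$ lie in $B^+\cap I^*$, where $I\ni s$ has order $p$. Hence
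\[
L(B)\le L_{\eta_p}(B^+)+C_j2^{-p(N-\alpha d)},\qquad L_{\eta_p}(B)\le L(B^+)+C_j2^{-p(N-\alpha d)}.
\]
We use the first inequality when $\diam B\le2^{-p-1}$, in which case $B^+-s\in\mathcal B_p$. We use the second for all such $B$. Note that $\diam B^+\le(1+C2^{-j})\diam B$. Letting $p\to\infty$ and then $j\to\infty$, we get $\Theta_L^\varphi(s)=G(s,v)$. Thus a.s.
\begin{equation}\label{dens2}
\Theta^\varphi_L(s)=\vartheta(s)\quad\text{for $L$-a.e.\ }s\in T.
\end{equation}

\emph{Step 3: The covering.} We show that a.s.
\begin{equation}\label{ub2}
\HH_\varphi(v^{-1}(z)\cap J)\le KL(J)\quad\text{for all Borel sets }J\subset T.
\end{equation}
Almost surely $L$ does not charge the boundary of any dyadic cube. So, as before, it suffices to treat a fixed compact set $J$.

Let $p\in\mathcal P$ be large. For each dyadic cube $I$ of order $2p$ that meets $J$, fix $s_I\in I\cap J$. Call $I$ \emph{active} if $|v(s_I)-z|\le p^24^{-p\alpha}$. By \eqref{mod}, the active cubes cover $v^{-1}(z)\cap J$. Call $I$ \emph{good} if $\Lambda_p(\widetilde W_{s_I}^{r_i})\ge c_2b_{\ell(4^{-p})}$ for some $i\le\sqrt p$, and \emph{bad} otherwise. The field $\widetilde W_{s_I}$ is independent of $v(s_I)$. By Proposition \ref{prop:low},
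\[ \P\{I\text{ is active and bad}\}\le Cp^{2d}4^{-p\alpha d}\exp(-p^{1/5}). \]
So the sum of $\varphi(\diam I)$ over the active bad cubes has expectation at most $Cp^{2d}(\log p)^N\exp(-p^{1/5})$. It tends to $0$ a.s.\ along $\mathcal P$.

Let $I$ be active and good, with index $i$. Put $r=r_i$ and $\eta=r^\alpha\eps_p$. For $|y|\le r$, Assumption \ref{a1} gives
\[
|v(s_I+y)-z-\widetilde W_{s_I}(y)|\le|v(s_I)-z|+Cr^{\alpha+\gamma}|v(s_I)|\le r^\alpha2^{-cp}.
\]
Let $\hat I$ be the dyadic cube of side $r$ that contains $I$, so that $B(s_I,r)\subset\hat I^*$. The Lipschitz constant of $g_{\eps_p}$ is polynomial in $p$. Hence, by \eqref{resc},
\[ L_\eta(\hat I^*)\ge r^{N-\alpha d}\big(c_2b_{\ell(4^{-p})}-o(1)\big)\ge c\,\varphi(r). \]
So either $L(\hat I^*)$ or $|L(\hat I^*)-L_\eta(\hat I^*)|$ is at least $c\varphi(r)/2$. In both cases,
\begin{equation}\label{charge}
\varphi(r)\le KL(\hat I^*)+Kr^{\alpha d-N}\big(L(\hat I^*)-L_\eta(\hat I^*)\big)^2.
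\end{equation}
By \eqref{L2}, for a fixed dyadic cube of side $r$, the last term has expectation at most $Cr^Np^{-3}$. Sum it over all $i\le\sqrt p$ and all dyadic cubes of side $r_i$ that meet $T$. The total has expectation at most $Cp^{-5/2}$, so it tends to $0$ a.s.

Among the cubes $\hat I^*$ that come from active good cubes, choose a disjoint family whose triples cover all of them. Each triple lies in a ball of diameter $9\sqrt Nr$. By \eqref{charge}, the sum of $\varphi(\diam B)$ over these balls is at most
\[ KL\{x:\dist(x,J)\le2\sqrt N2^{-p}\}+o(1). \]
Letting $p\to\infty$ in $\mathcal P$ proves \eqref{ub2}.

\emph{Step 4: Conclusion.} By Lemma \ref{lem:dens}, \eqref{dens2} and \eqref{ub2}, a.s.\ $\vartheta\ge1/K$ holds $L$-a.e. Use this for $z=0$. By \eqref{palm}, the measure $\E L(0,\cdot)$ is equivalent to $\lambda$, so $\vartheta\ge1/K$ holds $\lambda$-a.e. Change $\vartheta$ on the exceptional set, which is a.s.\ $L(z,\cdot)$-null for each $z$, and put $\kappa=1/\vartheta$.

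By \eqref{ub2}, the part of the level set where \eqref{dens2} fails has $\HH_\varphi$-measure zero. Divide the rest of $v^{-1}(z)\cap J$ into Borel sets on which $\vartheta$ is nearly constant, and apply Lemma \ref{lem:dens} to each. This gives $\HH_\varphi(v^{-1}(z)\cap J)=\int_J\kappa\,dL$. \qed

\section{Examples}

\subsection{Self-similar fields and fractional Brownian sheets}
Let $\gamma=\min\{\alpha,1-\alpha\}$. For every $\nu$, we have $\Sigma_\nu(x)\asymp|x|^{2\alpha}$, and $\Sigma_\nu$ is locally H\"older of order $\alpha+\gamma$. So $Y$ satisfies both assumptions, with $\nu_s=\nu$, on any bounded open set at positive distance from the origin. Theorems \ref{thm1} and \ref{thm2} thus apply to all these fields, however singular $\nu$ may be. The uniform measure gives fractional Brownian motion, and we recover the measure functions of \cite{T95,X97,BM11}.

Next, let $v$ be the fractional Brownian sheet with all indices equal to $\alpha$, and let $\overline\DD\subset(0,\infty)^N$. Assumption \ref{a1}(a) is known \cite{AX05}, and (b) is clear from the product form of the covariance. To check Assumption \ref{a2}, identify $v_1(x)$ with $\psi(x_1)\otimes\dots\otimes\psi(x_N)$, where $\psi$ is one-parameter fractional Brownian motion viewed as a curve in $L^2$. Put $r=|x-s|+|y-s|$. Changing one coordinate at a time, we get
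\[
v_1(x)-v_1(y)=\sum_{j=1}^Nu_j+O(r^{2\alpha}),\qquad u_j=\psi(s_1)\otimes\dots\otimes(\psi(x_j)-\psi(y_j))\otimes\dots\otimes\psi(s_N).
\]
Here $\|u_j\|^2=|x_j-y_j|^{2\alpha}\prod_{i\ne j}s_i^{2\alpha}$, and $|\langle u_i,u_j\rangle|\le Cr^{2\alpha+2\gamma}$ for $i\ne j$. So Assumption \ref{a2} holds with $\nu$ carried by the coordinate directions. By Theorem \ref{thm3}(b)(ii), the measure functions are those of \cite{L22a}. Theorems \ref{thm1} and \ref{thm2} turn the inequalities proved there into identities.

\subsection{Systems of stochastic wave equations}
Let $U$ solve \eqref{SWE}, and put $N=k+1$ and $\alpha=1-\beta/2$. For $\zeta=(t,x)$, let
\[ G_\zeta(u,\xi)=e^{ix\cdot\xi}\sin((t-u)_+|\xi|). \]
By Dalang's construction \cite{D99}, the components of $U$ are independent centered Gaussian fields with covariance
\begin{equation}\label{wcov}
\E[U_1(\zeta)U_1(\zeta')]=C\int_0^\infty du\int_{\R^k}G_\zeta(u,\xi)\,\overline{G_{\zeta'}(u,\xi)}\,|\xi|^{-k-2\alpha}\,d\xi.
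\end{equation}
The law of $U$ is therefore invariant under spatial translations, and $U(a\,\cdot)$ has the law of $a^{\alpha+1/2}U$ for $a>0$. In particular, $\mathrm{Var}\,U_1(t,x)=Ct^{2\alpha+1}$. We work with a continuous version of $U$.

\begin{lemma}\label{lem:wave}
Let $\DD$ be a bounded open set with $\overline\DD\subset(0,\infty)\times\R^k$, and let $0<\gamma<\min\{\alpha,1-\alpha\}$. Then $U$ satisfies Assumptions \ref{a1} and \ref{a2} on $\DD$, with $\nu$ as in Theorem \ref{thm3}\textup{(b)(iii)} and $\nu_{(t,x)}=ct\,\nu$.
\end{lemma}

\begin{proof}
Let $\zeta=(t,x)$ and $\zeta'=(t+h,x+y)$ lie in $\overline\DD$, with $h\ge0$, and put $r=|\zeta-\zeta'|$. We have $|G_\zeta-G_{\zeta'}|\le C\min\{1,r|\xi|\}$. For $\zeta''\in\DD$, we have $|G_{\zeta''}|\le C\min\{1,|\xi|\}$, and $G_{\zeta''}$ vanishes for large $u$. So the covariance in Assumption \ref{a1}(b) is at most
\[ C\int_0^\infty(r\rho)^{\alpha+\gamma}\min\{1,\rho\}\,\rho^{-1-2\alpha}\,d\rho\le Cr^{\alpha+\gamma}. \]

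We now compute the variogram from \eqref{wcov}. The times $u\in[t,t+h]$ contribute $Ch^{2\alpha+1}$. For $u\le t$, put $E_\pm=e^{i(\pm h|\xi|+y\cdot\xi)}-1$. Then
\[
|G_{\zeta'}-G_\zeta|^2=\tfrac14\big(|E_+|^2+|E_-|^2\big)-\tfrac12\,\mathrm{Re}\big(e^{2i(t-u)|\xi|}E_+\overline{E_-}\big).
\]
In polar coordinates, the first term contributes
\[ Ct\sum_\pm\int_{S^{k-1}}|\pm h+y\cdot\omega|^{2\alpha}\,d\omega=ct\,\Sigma_\nu(\zeta'-\zeta). \]
For the second term, use $|\int_0^te^{2i(t-u)|\xi|}du|\le C|\xi|^{-\gamma}$. Its contribution is at most
\[ C\int_0^\infty\min\{1,r\rho\}^2\rho^{-1-2\alpha-\gamma}\,d\rho=Cr^{2\alpha+\gamma}. \]
Hence
\begin{equation}\label{wvar}
\|U_1(\zeta')-U_1(\zeta)\|_{L^2}^2=ct\,\Sigma_\nu(\zeta'-\zeta)+O(r^{2\alpha+\gamma}).
\end{equation}
Replacing $t$ by the time coordinate of a point $s\in\DD$ adds an error $O(|\zeta-s|\,r^{2\alpha})$. This proves Assumption \ref{a2}.

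For small $r$, the increment bounds in Assumption \ref{a1}(a) follow from \eqref{wvar}. For the remaining pairs they follow by compactness, since $G_\zeta$ and $G_{\zeta'}$ are distinct continuous functions when $\zeta\ne\zeta'$. The variance $Ct^{2\alpha+1}$ is bounded below on $\DD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Lemma \ref{lem:wave} and Theorem \ref{thm3}(b)(iii), Theorems \ref{thm1} and \ref{thm2} apply with the stated $\phi$ and $\varphi$ on every compact interval in $(0,\infty)\times\R^k$. The weights are determined a.e.\ by the identities they satisfy. Exhausting the half-space by intervals, we obtain a single weight $\kappa$ for which the identity holds for all Borel sets $J$. It remains to find $\kappa$. By translation invariance, we may take it to depend only on $t$.

In case (a), regular variation gives $\HH_\phi(aE)=a^Q\HH_\phi(E)$. By the scaling of $U$,
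\[ \int_{aJ}\kappa\,d\lambda=a^{(\alpha+1/2)Q}\int_J\kappa\,d\lambda=a^{N+Q/2}\int_J\kappa\,d\lambda. \]
So for each $a>0$, we have $\kappa(at)=a^{Q/2}\kappa(t)$ for a.e.\ $t$. Thus $\kappa(t)=Ct^{Q/2}$ a.e.

In case (b), take $z=0$. By \eqref{palm},
\[ \E\,\HH_\varphi(U^{-1}(0)\cap J)=C\int_J\kappa(t)\,t^{-(\alpha+1/2)d}\,dt\,dx. \]
The law of the zero set is invariant under dilations. So the left side is multiplied by $a^{N-\alpha d}$ when $J$ is replaced by $aJ$. This gives $\kappa(at)=a^{d/2}\kappa(t)$ for a.e.\ $t$, and hence $\kappa(t)=Ct^{d/2}$ a.e.
\end{proof}

\end{document}
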